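\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\aQ}{\widetilde{\mathrm{Q}}}
\newcommand{\aSR}{\widetilde{\mathrm{SR}}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\tW}{\mathsf{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Further gaps in the subrank of 3-tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gesmundo and Zuiddam showed that the smallest positive values of the asymptotic subrank and asymptotic slice rank of 3-tensors are $1$, $1.88$, $2$ and $2.68$, and asked for the next one. We continue the list up to $2\sqrt3\approx3.46$. For asymptotic slice rank over $\mathbb C$ the answer is complete: $33$ explicit tensors account for all values strictly between $2$ and $3$, and the following values are $3$, $3.388$ and $2\sqrt3$. The same list holds for asymptotic subrank over every field, with two possible exceptions in format $3\times3\times3$: one tensor, whose value lies in $[2.913,2.916]$, and the nonsingular tensors, whose values lie in $[2.979,3]$. In particular, over every field the values after $2.68$ are $2.7551$, $2.8284$, $2.8536$, $2.8893$, $2.8899$, $2.8979$ and $2.9130$.

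\medskip\noindent
2020 Math.\ Subj.\ Class.: 15A69, 14N07, 68R05
\end{abstract}

\section{Introduction}

The asymptotic subrank of a tensor is the rate at which its Kronecker powers can be diagonalized. This rate is often not an integer. For multiplication in $\K[t]/(t^3)$, Strassen \cite{Str91} found the value $2.7551\ldots$, a constant that later reappeared in the cap set problem. Yet very few small real numbers arise in this way, and one would like to list them.

\paragraph{Concrete gaps.}
Strassen \cite{Str88} found a gap above $1$. Its exact length was determined by Costa and Dalai \cite{CD} for asymptotic slice rank and by Christandl, Gesmundo and Zuiddam \cite{CGZ} for asymptotic subrank. For 3-tensors, the latter paper shows that the list begins with $1$, $1.88$, $2$. Gesmundo and Zuiddam \cite{GZ} proved that $2.68$ comes next, and proposed $2.7551$ as a candidate for the value after it.

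\paragraph{General structure.}
Blatter, Draisma and Rupniewski \cite{BDR} showed that only countably many values occur over $\mathbb C$. Bri\"et, Christandl, Leigh, Shpilka and Zuiddam \cite{BCLSZ} proved discreteness for both parameters over finite fields, and for asymptotic slice rank over $\mathbb C$. Christandl, Vrana and Zuiddam \cite{CVZ} expressed the complex asymptotic slice rank through moment polytopes. Using Nurmiev's orbit classification \cite{Nur}, van den Berg et al.\ \cite{vdB1} computed these polytopes for all complex $3\times3\times3$ tensors. Their work determines the complex asymptotic slice rank in that format, which covers eleven of our $33$ tensors.

\paragraph{New results and methods.}
We classify the tensors of asymptotic subrank below $2\sqrt3$, in all formats and all characteristics (Theorem~\ref{thm:new}). This confirms the candidate of \cite{GZ} and gives many further gaps, including the first two above $3$ (Theorem~\ref{thm:values}). Most of the values come from formats larger than $3\times3\times3$, the smallest such value being $2.8893$. We do not determine the asymptotic subrank of the two exceptional kinds of $3\times3\times3$ tensors. For these we prove only upper and lower bounds.

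The main step shows that a concise tensor of asymptotic subrank strictly between $2$ and $3$ is either a nonsingular $3\times3\times3$ tensor or has a slice of rank one in a direction of dimension three. Deleting that slice leaves a tensor to which \cite{CGZ} applies, and this leads to finitely many normal forms. Some of them are not tight, so Strassen's formula \cite{Str91} does not apply. To evaluate them we combine the hashing method of Coppersmith and Winograd \cite{CW} with the separation lemma from OpenAI's work on matrix multiplication \cite{OAI}.

\section{Gaps in the asymptotic subrank}

\subsection{Basic definitions}

Throughout, $\K$ is algebraically closed of any characteristic. Asymptotic subrank is invariant under field extension \cite[Theorem 3.10]{Str88}, so our conclusions about its values hold over all fields.

We write a tensor as a trilinear form $T=\sum t_{ijk}x_iy_jz_k$ on $X\times Y\times Z$, and abbreviate the term $x_iy_jz_k$ to $ijk$. The \emph{$x$-slices} are the matrices $T(a,\cdot,\cdot)$ with $0\ne a\in X$, and likewise for $y$ and $z$. The dimensions of the three slice spaces are the \emph{flattening ranks}, and $T$ is \emph{concise} if no slice is zero.

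We write $T\ge S$ if $S$ is obtained from $T$ by linear substitutions in the three groups of variables, and $T\simeq S$ if also $S\ge T$. Every nonzero tensor is equivalent in this sense to a concise one. We write $T\unrhd S$ if $S$ is in the Zariski closure of the set of restrictions of $T$. Two kinds of degeneration will be used. One assigns degrees to the variables and keeps the terms of highest (or lowest) degree. The other replaces a slice space by a limit, in the Grassmannian, of its images under row and column operations.

Let $\spn r=\sum_{i=1}^r x_iy_iz_i$. The subrank $\mathrm Q(T)$ is the largest $r$ with $T\ge\spn r$. The slice rank $\mathrm{SR}(T)$ is the least number of tensors with a flattening of rank one that sum to $T$. With $\boxtimes$ the Kronecker product, put
\[
\aQ(T)=\lim_{N\to\infty}\mathrm Q(T^{\boxtimes N})^{1/N},\qquad
\aSR(T)=\liminf_{N\to\infty}\mathrm{SR}(T^{\boxtimes N})^{1/N}.
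\]
Then $\aQ\le\aSR$, both are at most every flattening rank, and $\aQ$ is monotone under degeneration \cite{Str88}.

Let $H$ be the entropy and $h$ the binary entropy, with natural logarithms. For a finite set $\Phi$ of triples, define
\[
\mu(\Phi)=\max_P\ \exp\min\{H(P_x),H(P_y),H(P_z)\},
\]
where $P$ ranges over the probability distributions on $\Phi$ and $P_x,P_y,P_z$ are its marginals. For a tensor written in given variables, $\mu(T)$ means $\mu$ of its support.

\subsection{Previously known gaps}

Let
\[
\tW=x_0(y_1z_2+y_2z_1)+x_1y_1z_1,\qquad
\tN_n=x_0y_0z_0+\sum_{i=1}^{n-1}(x_0y_i+x_iy_0)z_i .
\]
The second tensor is multiplication in the trivial unital algebra of dimension $n$. By \cite{Str91}, the asymptotic subrank and asymptotic slice rank of these tensors equal $\mu$. We set
\[
c_1=\mu(\tW)\approx1.8899,\qquad c_2=\mu(\tN_3)\approx2.6866,\qquad c_3=\mu(\tN_4)\approx3.3883 .
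\]

\begin{theorem}[\cite{CGZ}]\label{thm:cgz}
Every tensor has a flattening of rank at most one, is equivalent to $\tW$, or restricts to $\spn2$.
\end{theorem}

\begin{theorem}[\cite{GZ}]\label{thm:gz}
Let $T\neq0$. If $T$ has a flattening of rank at most two, then $\aQ(T)=\aSR(T)\in\{1,c_1,2\}$. Otherwise $\aQ(T)\ge c_2$.
\end{theorem}

\subsection{New result}

Table~\ref{tab} defines the tensors $\tA_i$, $\tB_i$, $\tC_i$ and $\tW_{ij}$. Exchanging $y$ and $z$ identifies $\tW_{ij}$ with $\tW_{ji}$ for $i,j\le2$, so there are $33$ of them. Up to the order of the factors, $\tA_1$ is $\tN_3$ and $\tB_1$ is multiplication in $\K[t]/(t^3)$.

\begin{table}[t]
\centering\small
\begin{tabular}{lll@{\qquad}lll}
\toprule
\multicolumn{3}{l}{$\tA_i=y_0(x_2z_0+x_1z_1)+x_0M$}&
\multicolumn{3}{l}{$\tB_i=x_2y_0z_0+x_1(y_0z_1+y_1z_0)+x_0M$}\\
$i$&$M$&$\mu$&$i$&$M$&$\mu$\\
\midrule
1&$y_1z_0+y_2z_1+y_0z_2$&2.6866&1&$y_0z_2+y_1z_1+y_2z_0$&2.7551\\
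2&$y_1z_1+y_2z_2$&2.8284&2&$y_0z_2+y_2z_1$&2.8536\\
3&$y_1z_0+y_2z_1+y_3z_2$&2.9512&3&$y_0z_2+y_1z_3+y_2z_0$&2.8893\\
4&$y_1z_0+y_2z_1+y_3z_2+y_0z_3$&2.9688&4&$y_1z_2+y_2z_1$&2.9130\\
5&$y_1z_1+y_2z_2+y_3z_3$&2.9812&5&$y_0z_2+y_1z_3+y_2z_1$&2.9586\\
&&&6&$y_0z_2+y_1z_3+y_2z_0+y_3z_1$&2.9992\\
\bottomrule
\end{tabular}

\medskip
\begin{tabular}{lcccc}
\toprule
\multicolumn{5}{l}{$\tC_i=z_0(x_2y_0+x_0y_2)+y_1(x_0z_1+x_1z_2)+y_0G$}\\
$i$&1&2&3&4\\
$G$&$x_1z_1+x_0z_3$&$x_1z_3$&$x_1z_3+x_0z_2$&$x_1z_3+x_0z_4$\\
\midrule
$\mu$&2.9722&2.9824&2.9824&2.9848\\
\bottomrule
\end{tabular}

\medskip
\begin{tabular}{lccccccc}
\toprule
\multicolumn{8}{l}{$\tW_{ij}=x_2y_0z_0+\tW+y_0G_i(x,z)+z_0G_j(x,y)$}\\
$i$&0&1&2&3&4&5&6\\
$G_i(x,z)$&$0$&$x_1z_1$&$x_1z_2$&$x_0z_3$&$x_0z_3+x_1z_2$&$x_1z_3$&$x_0z_3+x_1z_4$\\
\midrule
$\mu$, $j=0$&2.8899&2.8979&2.9476&2.9604&2.9739&2.9858&2.9867\\
$\mu$, $j=1$&2.8979&2.9154&2.9622&2.9694&2.9810&2.9892&2.9900\\
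$\mu$, $j=2$&2.9476&2.9622&2.9798&2.9991&2.9991&2.9993&2.9995\\
\bottomrule
\end{tabular}
\caption{The normal forms. The decimals are numerical solutions of the concave maximization problems defining $\mu$. The theorems concern the exact numbers $\mu(S)$, and their proofs do not use these decimals.}\label{tab}
\end{table}

A $3\times3\times3$ tensor is \emph{singular} if there are nonzero vectors $a,b,c$ with
\[
T(a,b,\cdot)=0,\qquad T(a,\cdot,c)=0,\qquad T(\cdot,b,c)=0,
\]
and \emph{nonsingular} otherwise. Over $\mathbb C$, singularity is the vanishing of the hyperdeterminant.

\begin{theorem}\label{thm:new}
Let $T$ be concise, with all flattening ranks at least three. After permuting the factors, at least one of the following holds:
\begin{enumerate}
\item[\upshape(a)] $\aQ(T)=\aSR(T)=\mu(S)$ for a tensor $S\ne\tW_{11}$ in Table~\ref{tab};
\item[\upshape(b)] $T\simeq\tW_{11}$, and $\mu(\tB_4)\le\aQ(T)\le\aSR(T)\le\mu(\tW_{11})$;
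\item[\upshape(c)] $T$ is a nonsingular $3\times3\times3$ tensor, and $\mu(\tW_{22})\le\aQ(T)\le\aSR(T)\le3$;
\item[\upshape(d)] $\aQ(T)=\aSR(T)=3$;
\item[\upshape(e)] $T\simeq\tN_4$, and $\aQ(T)=\aSR(T)=c_3$;
\item[\upshape(f)] $\aQ(T)\ge2\sqrt3$.
\end{enumerate}
For $\K=\mathbb C$, the upper bounds on $\aSR(T)$ in {\upshape(b)} and {\upshape(c)} are equalities.
\end{theorem}

To state the resulting gaps, let
\[
\mathcal V=\{1,\ c_1,\ 2,\ 3,\ c_3,\ 2\sqrt3\}\ \cup\ \{\mu(S): S\ne\tW_{11}\text{ in Table~\ref{tab}}\}.
\]

\begin{theorem}\label{thm:values}
\leavevmode
\begin{enumerate}
\item[\upshape(a)] Over $\mathbb C$, the set of values of $\aSR$ in $(0,2\sqrt3]$ is exactly $\mathcal V\cup\{\mu(\tW_{11})\}$.
\item[\upshape(b)] Over every field, each element of $\mathcal V$ is a value of $\aQ$. Any other value in $(0,2\sqrt3]$ is either the single number $\aQ(\tW_{11})\in[\mu(\tB_4),\mu(\tW_{11})]$, or the value of a nonsingular $3\times3\times3$ tensor, which lies in $[\mu(\tW_{22}),3]$.
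\end{enumerate}
Part {\upshape(b)} also holds for $\aSR$ over every algebraically closed field.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:gz} and~\ref{thm:new} exclude all other values. The numbers $\mu(S)$ are attained by Lemma~\ref{lem:table}. The value $2\sqrt3$ is attained by $\sum_{i=1}^3(x_0y_iz_i+x_iy_0z_{i+3})$, by Corollary~\ref{cor:graded}: every distribution on its support has $H(P_x)+H(P_y)\le\ln12$, and the uniform one has all three entropies at least $\frac12\ln12$. The remaining values are those of $\spn1,\tW,\spn2,\spn3$ and $\tN_4$.
\end{proof}

Every tensor in the table other than $\tA_1$ and $\tB_1$ has four terms that together involve three variables of each kind. The uniform distribution on these terms gives $\mu\ge2\sqrt2$. Hence the value after $c_2$ is $\mu(\tB_1)\approx2.7551$, which answers the first open problem of \cite{GZ}. Sorting the table, the positive values of $\aQ$ over any field begin with
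\[
1,\ \ 1.8899,\ \ 2,\ \ 2.6866,\ \ 2.7551,\ \ 2.8284,\ \ 2.8536,\ \ 2.8893,\ \ 2.8899,\ \ 2.8979,\ \ 2.9130 .
\]

\section{Preliminary results}

\subsection{Supports and spectral points}

The following upper bound is standard \cite{Str91,ST}.

\begin{lemma}\label{lem:upper}
For every choice of variables, $\aSR(T)\le\mu(T)$.
\end{lemma}
\begin{proof}
A term of $T^{\boxtimes N}$ is a word in the support of $T$. Its empirical distribution has a marginal of entropy at most $\ln\mu(T)$. Only $N^{O(1)}\mu(T)^N$ variables are indexed by words of such small entropy, and each term contains one of them.
\end{proof}

A \emph{spectral point} is a nonnegative function $F$ on tensors that is additive under $\oplus$, multiplicative under $\boxtimes$ and monotone under degeneration, with $F(\spn1)=1$. Strassen's duality theorem \cite{Str88} states that $\aQ(T)=\min_FF(T)$. Let $\tE_\ell=z\sum_{s=1}^\ell x_sy_s$. The function $\ell\mapsto F(\tE_\ell)$ is monotone, multiplicative and at most $\ell$. It therefore equals $\ell^p$ for some $p\in[0,1]$ depending on $F$.

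The next lemma is due to OpenAI \cite[Proposition 3.1]{OAI}, and to L\"u \cite{Lu} in arbitrary characteristic. We recall the proof in \cite[Lemma 3.4]{DLSW}.

\begin{lemma}\label{lem:sep}
Let $S=S_1+\dots+S_\ell$, where different summands have disjoint $x$-variables and disjoint $y$-variables. Then $(2\ell-1)F(S)\ge\ell^p\sum_aF(S_a)$.
\end{lemma}
\begin{proof}
Multiply $S$ by the polynomial multiplication tensor $\sum_{u,g=1}^\ell x_uy_{u+g}z_g\le\spn{2\ell-1}$. Give degree $a^2+2au$ to the $u$-th copy of the $x$-variables of $S_a$, degree $-2as$ to the $s$-th copy of its $y$-variables, and degree $g^2$ to the $g$-th copy of the $z$-variables. A term then has degree $(g-a)^2$, and the part of degree zero is $\bigoplus_aS_a\boxtimes\tE_\ell$.
\end{proof}

\subsection{The asymptotic subrank of graded tensors}

Write $T=\sum_{(i,j)\in E}x_iy_jv_{ij}$ with nonzero linear forms $v_{ij}$ in $z$, and call the elements of $E$ \emph{cells}. We say that $T$ is \emph{graded} if it is homogeneous for some integer degrees of the variables in which the $x_i$ have distinct degrees and the $y_j$ have distinct degrees. Strassen's tight tensors are those for which the $z_k$ can be given distinct degrees as well. A \emph{type class} is an orbit of words of length $N$ under permutations of the positions.

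\begin{lemma}\label{lem:hash}
Let $T$ be graded, and let $\mathcal X,\mathcal Y$ be type classes of $x$-words and $y$-words of length $N$. Let $r$ be the dimension spanned by the forms $v_e$ of $T^{\boxtimes N}$ with $e\in E^N\cap(\mathcal X\times\mathcal Y)$. Then
\[
\aQ(T)^N\ge 2^{-o(N)}\min\{|\mathcal X|,|\mathcal Y|,r\},
\]
where the error term depends only on $T$ and $N$.
\end{lemma}

\begin{proof}
Assume $r>0$, put $m=\min\{|\mathcal X|,|\mathcal Y|\}$, and restrict $T^{\boxtimes N}$ to $\mathcal X\times\mathcal Y$. Its cells form $t=N^{O(1)}$ type classes, which we order by decreasing size. The forms of some class $\mathcal E$ span a space of dimension $r'\ge r/t$ modulo those of the earlier classes. Pass to this quotient of the space of $z$-forms. At most $t|\mathcal E|$ cells remain, so by symmetry each $x$-word or $y$-word lies in at most $t|\mathcal E|/m$ of them. Also, any subset of $\mathcal E$ of density $\delta$ spans dimension at least $\delta r'$: intersect it with the image of a basis under a random permutation of the positions.

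Choose a prime $q\ge4t|\mathcal E|/m$ exceeding all differences of degrees, with $q=O(t|\mathcal E|/m)$. By \cite{Beh} there is a set $B\subseteq\mathbb Z_q$ of size $2^{-o(N)}q$ without nontrivial three-term progressions. Normalize $T$ to have degree zero. A cell $e=(I,J)$ has degree vectors $\alpha(I),\beta(J)\in\mathbb Z^N$, and $v_e$ has multidegree $-\alpha(I)-\beta(J)$. The quotient above respects this multigrading.

Multiply our tensor by $\tE_q$, so that its first two groups of variables are $x_{I,s}$ and $y_{J,s}$ with $s\in\mathbb Z_q$. For uniformly random $w\in\mathbb Z_q^N$ and $w_0\in\mathbb Z_q$, assign the hash values
\[
w\cdot\alpha(I)+s,\qquad w\cdot\beta(J)-s+w_0,\qquad (w_0-w\cdot\gamma)/2
\]
to $x_{I,s}$, to $y_{J,s}$ and to the $z$-variables of multidegree $\gamma$. Set to zero the variables whose hash is not in $B$. In every term the third hash is the average of the first two, so in a surviving term all three agree. Thus a cell survives precisely when its third hash lies in $B$, and then for the single value
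\[
s=\tfrac12\bigl(w_0+w\cdot(\beta(J)-\alpha(I))\bigr).
\]
Two distinct cells with the same $I$, or the same $J$, receive the same $s$ with probability $1/q$. This event depends only on $w$, whereas the third hash is uniform for fixed $w$. Put $\delta=|B|/(2q)$. For some choice of $w$ and $w_0$, at least $\delta|\mathcal E|$ cells of $\mathcal E$ survive and share neither their $x$-variable nor their $y$-variable with another surviving term. Keeping only their $x$- and $y$-variables gives a tensor $\sum_e x_ey_ev_e$.

Put $\rho=\lceil\delta r'/2\rceil$. As long as $\delta|\mathcal E|/2$ of these cells are left, we can remove $\rho$ of them with independent forms. This produces $\ell$ disjoint sets with $\ell\rho\ge\delta|\mathcal E|/2$, each defining a copy of $\spn\rho$. By Lemma~\ref{lem:sep}, every spectral point satisfies
\[
F(T)^Nq^p\ \ge\ \tfrac12\rho\,\ell^p\ =\ \tfrac12\rho^{1-p}(\ell\rho)^p .
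\]
Hence $F(T)^N\ge2^{-o(N)}r^{1-p}m^p\ge2^{-o(N)}\min\{r,m\}$, and duality completes the proof.
\end{proof}

Order the $z$-variables of a graded tensor, and \emph{label} each cell by the last variable occurring in its form.

\begin{corollary}\label{cor:graded}
If $T$ is graded and $\Psi$ is the set of triples $(i,j,\text{label of }(i,j))$, then $\aQ(T)\ge\mu(\Psi)$. If each $v_{ij}$ is a multiple of a single variable, then $\aQ(T)=\aSR(T)=\mu(T)$.
\end{corollary}
\begin{proof}
Words of cells with different words of labels have different lexicographic leading terms, so their forms are independent. Apply Lemma~\ref{lem:hash} to the marginals of rational distributions on $\Psi$. The last claim follows from Lemma~\ref{lem:upper}.
\end{proof}

From now on, a lower bound justified by exhibiting a distribution is an application of this corollary. In each instance the required degrees are found by solving the linear equations that express homogeneity. We will use that the following vectors, normalized to sum $1$, all have entropy at least $\ln3$:
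\begin{equation}\label{eq:list}
\begin{gathered}
(3,1,1,1),\quad(2,2,1,1),\quad(4,3,1,1),\quad(5,2,1,1),\\
(5,5,1,1),\quad(6,4,1,1),\quad(10,4,3,1),\quad(8,1,1,1,1).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:table}
Every $S\ne\tW_{11}$ in Table~\ref{tab} has $\aQ(S)=\aSR(S)=\mu(S)$.
\end{lemma}
\begin{proof}
By symmetry we may omit $\tW_{10}$ and $\tW_{12}$. All the others are graded. For $\tW_{ij}$, take degrees $(0,1,2)$ for $y$, and for $x$ take $(0,1,2)$ if $j\le1$ and $(0,1,3)$ if $j=2$. Corollary~\ref{cor:graded} settles every case except $\tW_{i1}$ with $i\ne1$.

There the cells $02,11,20$ carry the forms $z_1,\ z_0+z_1,\ z_0$, and every other cell carries a single variable $z_k$ with $k\ge2$. Let $P$ be optimal for $\mu(\tW_{i1})$, and let $d_0,d_1,d_2$ be the masses of these three cells. We have $\mu(\tW_{i1})\ge\mu(\tW_{00})\ge1+c_1$, since $\tW_{00}=\spn1\oplus\tW$. A distribution $(p_0,p_1,p_2)$ with $p_1>2p_2$ has
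\[
\exp H(p)\le1+\exp h\bigl(p_2/(p_1+p_2)\bigr)<1+\exp h(1/3)=1+c_1 .
\]
Therefore $d_1\le P_x(1)\le2P_x(2)=2d_2$, and likewise $d_1\le2d_0$. In particular $d_1\le d_0+d_2$.

If $d_0\ge d_1+d_2$, assigning all the mass of the cell $11$ to $z_0$ does not decrease any marginal entropy, and Corollary~\ref{cor:graded} applies with a suitable order. The case $d_2\ge d_0+d_1$ is the same. Otherwise $(d_0,d_1,d_2)$ is a nonnegative combination of $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$, and by approximation we may take all masses rational. Fix the positions of the other cells in a word. Divide the remaining positions into three groups according to this combination, and in each group use its two cells equally often, in all possible ways. Any two of the three forms are independent, so this gives $2^{(d_0+d_1+d_2)N-o(N)}$ independent forms. Different placements of the variables $z_k$ with $k\ge2$ give independent subspaces. Thus $r\ge\exp(NH(P_z)-o(N))$ in Lemma~\ref{lem:hash}, as required.
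\end{proof}

The extra argument is needed: over $\mathbb C$, the tensors $\tW_{21}$ and $\tW_{01}$ are the two non-free $3\times3\times3$ tensors of \cite{vdB2}, so they are not tight in any basis.

\subsection{Matrix subspaces of rank two}

Let $\tD$ be the $3\times3$ determinant, viewed as a trilinear form. It is graded, and $\aQ(\tD)=3$. As in \cite{GZ}, we use the following classical result.

\begin{lemma}[\cite{Atk,EH}]\label{lem:ranktwo}
After row and column operations, a space of matrices of rank at most two is supported on two rows, on two columns, or on one row and one column, or it is the space of alternating $3\times3$ matrices padded with zeros.
\end{lemma}

\section{Proof of Theorem~\ref{thm:new}}

In the first two subsections $T$ is concise of format $3\times n_2\times n_3$, with $n_2,n_3\ge3$. In particular $\aSR(T)\le3$, so that (d) follows from $\aQ(T)\ge3$.

\subsection{Tensors with a slice of rank one}

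Suppose that some $x$-slice has rank one. In suitable variables,
\begin{equation}\label{eq:res}
T=x_2y_0z_0+R+y_0G(x,z)+z_0G'(x,y),
\end{equation}
where $R,G,G'$ do not involve $x_2,y_0,z_0$. Any further multiple of $y_0z_0$ is absorbed into $x_2$, here and below. We call $R$ the \emph{residue} of the slice. The substitution $y_j\mapsto y_j+\lambda y_0$ adds a $y$-slice of $R$ to $G$. So we may reduce $G$ modulo the $y$-slices of $R$, and $G'$ modulo its $z$-slices.

Scaling $y_0,z_0$ by $\eps$ and $x_2$ by $\eps^{-2}$ shows that $T\unrhd\spn1\oplus R$. If $R\ge\spn2$, then (d) holds. Otherwise Theorem~\ref{thm:cgz} leaves three possibilities, up to exchanging $y$ and $z$:
\[
R=\tW,\qquad R=x_0M_0(y,z),\qquad R=y_1(x_0z_1+x_1z_2).
\]
Here $M_0$ may be zero. Note that in the third case no $x$-slice of $R$ has rank two.

\begin{lemma}\label{lem:W}
If $R=\tW$, then {\upshape(a)}, {\upshape(b)} or {\upshape(d)} holds.
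\end{lemma}
\begin{proof}
The tensor $\tW$ is preserved by
\begin{equation}\label{eq:aut}
x_1\mapsto x_1+\lambda x_0,\quad y_2\mapsto y_2+\lambda'y_1,\quad z_2\mapsto z_2+\lambda''z_1\qquad(\lambda+\lambda'+\lambda''=0).
\end{equation}
Suppose that $n_2,n_3\ge4$. By conciseness and scaling, $T$ degenerates to \eqref{eq:res} with $G=\ell(x)z_3$ and $G'=\ell'(x)y_3$, where $\ell,\ell'\ne0$. By \eqref{eq:aut} we may assume that both forms involve $x_0$. Scaling $x_1,z_2$ by $\eps$ and $y_1$ by $\eps^{-1}$ turns both into multiples of $x_0$. Put mass $\frac13$ on $200$ and $111$, and $\frac1{12}$ on each term containing $x_0$. Then $P_x$ is uniform and $P_y,P_z\propto(5,5,1,1)$, so (d) holds.

Now let $n_2=3$. We reduce $G$ modulo $x_0z_1$ and $x_0z_2+x_1z_1$, and rescale it using $y_0$. Conciseness gives $n_3\le5$.
\begin{itemize}
\item If $n_3=3$, then $G$ is $G_0$, $G_1$ or $x_1(z_2+\kappa z_1)$. In the last case \eqref{eq:aut} adds $\lambda''-\lambda$ to $\kappa$.
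\item If $n_3=4$, then $G$ contains $\ell(x)z_3$ with $\ell\neq0$, and all other multiples of $\ell$ can be absorbed into $z_3$. If $\ell\in\spn{x_0}$, we get $G_3$ or $G_4$. Otherwise a choice of $\lambda$ makes $\ell$ a multiple of $x_1$, and we get $G_5$.
\item If $n_3=5$, we get $G_6$.
\end{itemize}
The first item also applies to $G'$, with $\lambda'-\lambda$ in place of $\lambda''-\lambda$. Since $\lambda$ and $\lambda'-\lambda$ can be chosen independently, $T$ is equivalent to some $\tW_{ij}$ or to $\tW_{22}+\kappa x_1y_0z_1$.

The latter tensor degenerates to $\tW_{22}$, using the degrees in Lemma~\ref{lem:table}. It also has the same $\mu$. Indeed, the signed measure with mass $\frac13$ on $200,102,021,111$ and $-\frac13$ on $101$ has uniform marginals. Moving a distribution towards it until the mass of $101$ vanishes decreases no marginal entropy. So Lemmas~\ref{lem:upper} and~\ref{lem:table} give (a) unless $T\simeq\tW_{11}$. Finally, scaling $y_1,z_1$ by $\eps$ and $x_0,x_1$ by $\eps^{-1}$ gives $\tW_{11}\unrhd\tB_4$, and hence (b).
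\end{proof}

\begin{lemma}\label{lem:M}
If $R=x_0M_0$, then {\upshape(a)}, {\upshape(b)} or {\upshape(d)} holds.
\end{lemma}
\begin{proof}
The coefficient of $x_1$ is $y_0g(z)+g'(y)z_0$, with $g,g'$ not both zero. Up to exchanging $y$ and $z$, it is $y_0z_1$ or $y_0z_1+y_1z_0$.

\emph{Case 1: $T=y_0(x_2z_0+x_1z_1)+x_0\sum_{j=0}^\rho y_jg_j(z)$}, where $\rho=n_2-1\ge2$. The forms $g_1,\dots,g_\rho$ are independent. Let $d$ be the dimension in which their span meets $\spn{z_0,z_1}$. Reducing $g_0$ modulo these two spaces, we may assume that it is zero or a further variable. These data determine $T$ up to equivalence.

If $\rho\ge4$, then $T$ restricts to $y_0(x_2z_0+x_1z_1)+x_0(y_1z_0+y_2z_1+y_3z_2+y_4z_3)$. Mass $\frac13$ on each of the first two terms and $\frac1{12}$ on the others gives $P_y\propto(8,1,1,1,1)$ and $P_z\propto(5,5,1,1)$, so (d) holds. If $\rho\le3$ and $d=2$, then $T$ is $\tA_1$, $\tA_3$ or $\tA_4$.

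If $\rho\le3$ and $d\le1$, then $T$ restricts to $\tA_2$ (for $\rho=2$) or $\tA_5$ (for $\rho=3$). For a distribution on the support of $T$, put $t=1-P_x(0)$ and $s=P_y(0)\ge t$. Then
\[
H(P_x)\le h(t)+t\ln2,\qquad H(P_y)\le h(s)+(1-s)\ln\rho .
\]
The two bounds agree at $s=t=t_0:=\ln\rho/\ln(2\rho)$. The first increases on $[0,t_0]$ and the second decreases on $[t_0,1]$, so their common value bounds $\ln\mu(T)$. It is attained on $\tA_2$ and $\tA_5$ by putting mass $t_0/2$ on $200$ and $101$ and spreading the rest evenly; the entropy of $P_z$ is then no smaller than the other two. So (a) holds.

\emph{Case 2: $T=x_2y_0z_0+x_1(y_0z_1+y_1z_0)+x_0M$.} Call $y_j,z_k$ with $j,k\ge2$ the outer variables. Substitutions in these variables bring $M$ to a sum of the following parts, in which each outer variable occurs once:
\begin{itemize}
\item $r$ products of two outer variables;
\item outer $z$-variables multiplied by a basis of a space $U\subseteq\spn{y_0,y_1}$;
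\item outer $y$-variables multiplied by a basis of a space $V\subseteq\spn{z_0,z_1}$;
\item a form $M_1$ in $y_0,y_1,z_0,z_1$.
\end{itemize}
Thus $n_2=2+r+\dim V$ and $n_3=2+r+\dim U$. We are free to add multiples of $y_0$ to $y_1$ and of $z_0$ to $z_1$.

If $r\ge2$, we degenerate $M$ to $y_2z_2+y_3z_3$. Mass $\frac13$ on $200$ and $\frac16$ on the other terms gives (d). If $r=1$ and $U,V\ne0$, we degenerate $M$ to $y_2z_2+y_0z_3+y_3z_0$. Put mass $\frac13$ on $200$, $\frac16$ on $101$ and $110$, $\frac29$ on $022$, and $\frac1{18}$ on $003$ and $030$. Then $P_y,P_z\propto(10,3,4,1)$, and (d) holds. If $r=1$ and $V=0$, then $n_2=3$ and the $y$-slice $x_0z_2$ has residue equivalent to $\tW$, so Lemma~\ref{lem:W} applies. The case $r=1$, $U=0$ is symmetric.

Let $r=0$. Then $U$ may be taken to be $\spn{y_0}$, $\spn{y_1}$ or $\spn{y_0,y_1}$, and similarly for $V$. We can reduce $M_1$ modulo $y_0z_0$, $y_0z_1+y_1z_0$ and the multiples of $U$ and $V$. If $(U,V)=(\spn{y_0},\spn{z_0})$, this leaves $M_1=0$ or $M_1=y_1z_1$, and $T$ is a permutation of $\tA_1$ or is $\tB_1$. In all other cases it leaves $M_1=0$. Up to exchanging $y$ and $z$, these five cases are $\tB_2,\dots,\tB_6$.
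\end{proof}

\begin{lemma}\label{lem:R}
If $R=y_1(x_0z_1+x_1z_2)$, then {\upshape(a)}, {\upshape(b)} or {\upshape(d)} holds.
\end{lemma}
\begin{proof}
After reduction, $G'$ does not involve $y_1$. By conciseness we may take $G'=x_0y_2+x_1y_3$ or $G'=x_0y_2$. We will twice use the following observation. If $n_3=3$ and there is a $z$-slice of rank one whose residue has a $z$-slice of rank two, then after permuting the factors we are in a case already treated.

Let $G'=x_0y_2+x_1y_3$. If $n_3\ge4$, we can degenerate $G$ to $x_0z_3$. Put mass $\frac39$ on $200$, $\frac29$ on $112$ and $\frac19$ on the other four terms. Then $P_x$ is uniform, $P_y\propto(4,3,1,1)$ and $P_z\propto(5,1,2,1)$, so (d) holds. If $n_3=3$, the $z$-slices with $z_0=0$ form a pencil of $2\times2$ matrices, which has a member $\ell(x)(y_1+\lambda y_0)$ of rank one. The coefficient $x_2y_0+x_0y_2+x_1y_3$ of $z_0$ has rank two modulo these two linear forms, so the observation applies.

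Let $G'=x_0y_2$. Then
\[
T=z_0(x_2y_0+x_0y_2)+\sum_{i,j\in\{0,1\}}x_iy_jv_{ij},\qquad v_{01}=z_1,\quad v_{11}=z_2 .
\]
If $v_{10}\in\spn{v_{11}}$, then Lemma~\ref{lem:M} applies to the $y$-slice $x_0z_0$. So assume that $v_{10},v_{11}$ are independent.

If $n_3=3$, there is again a $z$-slice $\ell(x_0,x_1)\ell'(y_0,y_1)$. Since $v_{11}$ is independent of $v_{10}$ and of $v_{01}$, we have $\ell\notin\spn{x_0}$ and $\ell'\notin\spn{y_0}$. So $x_2y_0+x_0y_2$ has rank two in the residue, and the observation applies. If $n_3=5$, then $T\simeq\tC_4$. If $n_3=4$, there is one linear relation among the $v_{ij}$, which we simplify by $x_1\mapsto x_1+\lambda x_0$ and $y_1\mapsto y_1+\lambda'y_0$. A relation involving $v_{00}$ becomes $v_{00}\in\spn{v_{11}}$, giving $\tC_2$ or $\tC_3$. Any other relation becomes $v_{10}\in\spn{v_{01}}$, giving $\tC_1$.
\end{proof}

\subsection{Finding a slice of rank one}

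\begin{lemma}\label{lem:333}
Let $T$ be a concise $3\times3\times3$ tensor. If $T$ is singular and has no slice of rank one, then $\aQ(T)=3$. If $T$ is nonsingular, then the plane cubic $\det T(a,\cdot,\cdot)=0$ is smooth and $T\unrhd\tW_{22}$.
\end{lemma}
\begin{proof}
Let $T$ be singular at $(a,b,c)$. On $\mathbb P(X/a)\times\mathbb P(Y/b)\times\mathbb P(Z/c)$, the equations
\[
T(a,b',c')=T(a',b,c')=T(a',b',c)=0
\]
have multidegrees $(0,1,1),(1,0,1),(1,1,0)$. Their intersection number is $2$, so they have a common solution. Choose bases in which $a,b,c$ have index $2$ and $a',b',c'$ have index $1$. The support of $T$ then lies in $i+j+k\le3$. As the three slices of index $2$ have rank two, all six permutations of $012$ occur. The part of degree $3$ is graded, and the uniform distribution on these six terms gives $\aQ(T)=3$.

Let $T$ be nonsingular. If $T(a,\cdot,\cdot)$ had rank one, the condition $T(\cdot,b,c)=0$ would be two bilinear equations on the product $\mathbb P^1\times\mathbb P^1$ of its kernels, and would have a solution. So at every point of the cubic the slice has rank two. If $b,c$ span its kernels, the gradient of the determinant is a nonzero multiple of $T(\cdot,b,c)\neq0$. Hence the cubic is smooth.

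The tangent line at a flex is a pencil whose determinant is a cube and whose singular member has rank two. It is therefore a single Jordan block, and
\[
T=x_0(y_1z_2+y_2z_1)+x_1(y_0z_2+y_1z_1+y_2z_0)+x_2M .
\]
By nonsingularity $y_0z_0$ occurs in $M$. For the degrees $(0,1,3)$, $(0,1,2)$, $(0,1,2)$, the part of lowest degree is $\tW_{22}$ up to scaling.
\end{proof}

\begin{lemma}\label{lem:large}
Suppose that $(n_2,n_3)\ne(3,3)$ and that $T$ has no slice of rank one in any direction of dimension three. Then $\aQ(T)=3$.
\end{lemma}
\begin{proof}
\emph{Step 1: $T$ has a slice of rank one.} Say it is a $y$-slice, so $n_2\ge4$. As in \eqref{eq:res}, write
\[
T=x_2y_0z_0+R+z_0G'(x,y)+x_2G''(y,z),
\]
where $R,G',G''$ do not involve $x_2,y_0,z_0$. We may assume that $R\not\ge\spn2$. All $x$-slices of $\Pi=R+z_0G'$, a pencil in $x_0,x_1$, have rank at least two. So $R$ has $x$-flattening rank two, and it is one of
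\[
y_1(x_0z_1+x_1z_2),\qquad z_1(x_0y_1+x_1y_2),\qquad \tW .
\]

Suppose first that $n_3\ge4$. For the first form of $R$ we have $\Pi\simeq R+z_0(x_0y_2+x_1y_3)$. For the second, Kronecker's normal form for pencils gives
\[
\Pi\simeq x_0(y_1z_1+y_2z_0)+x_1(y_2z_1+y_3z_0)\quad\text{or}\quad
\Pi\simeq x_0(y_1z_1+y_3z_0)+x_1(y_2z_1+y_4z_0).
\]
For the third, the proof of Lemma~\ref{lem:W} gives $\Pi\simeq\tW+z_0G_j(x,y)$ with $j\in\{2,4,5,6\}$. Let $m_2$ and $m_3$ be the numbers of $y$- and $z$-variables in $\Pi$. By inspection, each of these pencils is tight. Each also has four terms, two with $x_0$ and two with $x_1$, that together involve at least $\min\{m_2,3\}$ of the $y$-variables and $\min\{m_3,3\}$ of the $z$-variables.

Write $T=\Pi+x_2M$, and call the $y$- and $z$-variables not in $\Pi$ outer. There are outer variables of both kinds, and at least two of a kind if the corresponding $m_i$ is $2$. If $M$ contains a product of two outer variables, then $T\unrhd\Pi\oplus\spn1\ge\spn3$ by Theorem~\ref{thm:cgz}. Otherwise we scale away the terms of $M$ without an outer variable. The outer variables of each kind then have independent coefficients. Using the grading of $\Pi$, we degenerate the spans of these coefficients to coordinate subspaces. The resulting tensor is graded. Put mass $\frac16$ on each of the four chosen terms, spread mass $\frac16$ evenly over the terms with an outer $y$-variable, and do the same for $z$. Then $P_x$ is uniform, and each other marginal is majorized by $(3,1,1,1)/6$ or $(6,4,1,1)/12$. Thus $\aQ(T)=3$ by \eqref{eq:list}.

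Suppose next that $n_3=3$. No $z$-slice has rank one, which excludes the second form of $R$. For the first form, we reduce $G'$ and $G''$ so that they do not involve $y_1$; both then have rank two. Set $y_0=0$ and restrict $y_2,y_3,\dots$ to a generic plane. The result is a concise $3\times3\times3$ tensor without slices of rank one, singular at the basis vectors dual to $x_2,y_1,z_0$. Lemma~\ref{lem:333} applies.

For $R=\tW$, exchange $x$ and $y$. Then $T$ has the form \eqref{eq:res}, with three $y$-variables and three $z$-variables, but $G,G'$ may involve further $x$-variables. Since no $y$-slice or $z$-slice has rank one, the coefficients of $y_2z_0$ and $y_0z_2$ are not multiples of $x_0$. Give $y_jz_k$ degree $j+k$, and replace the space of $x$-slices by its space $L_0\oplus L_1\oplus L_2\oplus L_3$ of forms of highest degree. This gives a graded tensor, now with cells indexed by $y$ and $z$. Its cells include $00,02,11,20,12,21$, and $\dim L_1+\dim L_2\ge2$. If $\dim L_2\ge2$, take the uniform distribution on these six cells. Otherwise we may assume that $01$ is a cell, and put mass $\frac19$ on $00,01,02,11$ and $\frac29$ on $20,12$, with the remaining $\frac19$ on $21$. In both cases $P_y,P_z$ are uniform. The distribution of labels refines $(1,1,2,2)/6$ or $(1,1,4,3)/9$, respectively. So $\aQ(T)=3$.

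\medskip
\emph{Step 2: $T$ has no slice of rank one.} We may assume that $n_2\le n_3$, and we use induction on $n_2+n_3$. By Lemma~\ref{lem:ranktwo}, in a direction of dimension three the slices of rank two form a proper closed subset of $\mathbb P^2$. Restrict $Z$ to a hyperplane $\ker\gamma$. This preserves conciseness, and an $x$- or $y$-slice drops to rank one only if it has rank two and its image in $Z^*$ contains $\gamma$. Call $\gamma$ \emph{bad} if this happens in a direction of dimension three. The bad $\gamma$ form a set of dimension at most two in $\mathbb P(Z^*)$. Thus a generic $\gamma$ completes the induction step, unless $(n_2,n_3)=(3,4)$.

In that format, we claim that the $\gamma$ with a singular restriction contain a surface. For $c\in\mathbb P(Z)$ with $\det T(\cdot,\cdot,c)=0$, let $a,b$ span the kernels of this slice. If $T(a,b,\cdot)=0$ for some $c$, every hyperplane through $c$ gives a singular restriction. Otherwise $\gamma=T(a,b,\cdot)$ gives one, and $c\mapsto\gamma$ is the gradient map of a cubic surface. This map is defined by quadrics without a common zero on the surface, so it is finite. The claim follows.

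If only finitely many $x$- and $y$-slices have rank two, up to scaling, the bad set has dimension at most one. Lemma~\ref{lem:333} then finishes the proof. Otherwise, say, the maximal minors of the $3\times4$ matrix $T(a,\cdot,\cdot)$ have a greatest common divisor of degree $e\ge1$. Dividing by it gives a nonzero map $\kappa:X\to Z$, homogeneous of degree $3-e$, with $T(a,\cdot,\kappa(a))=0$.
\begin{itemize}
\item If $e=3$, then $T$ is not concise.
\item If $e=1$, a pencil of $x$-slices has rank two. By Lemma~\ref{lem:ranktwo} it involves at most two $y$-variables or at most three $z$-variables. A missing variable gives a slice of rank one.
\item If $e=2$, then $(a,a')\mapsto T(a,\cdot,\kappa(a'))$ defines a linear map $\Lambda^2X\to Y^*$. If it is bijective, then $T\ge\tD$ and we are done. Otherwise it vanishes on $\Lambda^2X'$ for a plane $X'$. Choose $a'$ with $\kappa(a')\ne0$, in $X'$ if possible. The $z$-slice at $\kappa(a')$ vanishes on $X'$ (by skew-symmetry if $\kappa(X')=0$), so it has rank at most one.
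\end{itemize}
Apart from $T\ge\tD$, every outcome contradicts our assumptions.
\end{proof}

\subsection{Flattening ranks at least four}

\begin{lemma}\label{lem:four}
If all flattening ranks of $T$ are at least four, then $T$ is equivalent to a permutation of $\tN_4$, or $\aQ(T)\ge2\sqrt3$.
\end{lemma}
\begin{proof}
A \emph{cover} of a graded tensor is a set of cells that meets at least four rows and four columns and whose forms span dimension at least four. Choose the $z$-variables so that they include a basis taken from these forms. The uniform distribution on the cover then has at least four nonzero entries in each marginal. A cover by at most six cells therefore gives
\[
\aQ\ge\exp H(\tfrac12,\tfrac16,\tfrac16,\tfrac16)=2\sqrt3 .
\]

Take $T$ concise, and suppose first that all $z$-slices have rank at most two. By Lemma~\ref{lem:ranktwo},
\[
T=x_0y_0\ell(z)+x_0\sum_{j\ge1}y_jg_j(z)+y_0\sum_{i\ge1}x_ig_i'(z),
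\]
where the $g_j$ are independent and so are the $g'_i$. If together they span dimension three, then $T\simeq\tN_4$. Otherwise we scale away the first term, and restrict to three forms of each kind that together span dimension at least four. In adapted bases these six cells are a cover.

We may thus assume that each direction has a slice of rank at least three. A generic $4\times4\times4$ restriction keeps this property. It is also concise, because each flattening rank is witnessed by four pairs of vectors in the other two factors, and these are open conditions. So assume that $T$ is a concise $4\times4\times4$ tensor, not equivalent to a permutation of $\tN_4$, with a slice of rank at least three.

\medskip
\emph{Case 1: no slice has rank four.} Let the coefficient of $z_0$ be $x_1y_1+x_2y_2+x_3y_3$. By maximality of its rank, no term contains $x_4y_4$. Scale the other $z$-variables by $\eps$ and $x_4,y_4$ by $\eps^{-1}$. Then apply a generic diagonal one-parameter subgroup fixing $z_0\sum_{i\le3}x_iy_i$, renormalizing $x_4$ and $y_4$. We reach a graded tensor
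\[
S_1=z_0(x_1y_1+x_2y_2+x_3y_3)+x_4y_jz_k+x_iy_4z_l\qquad(i,j\le3,\ \ k,l\ne0).
\]
Take the limit of the space of $z$-slices of $T$ along the same row and column operations, and then its space of initial forms for the grading. This homogeneous four-dimensional space contains the $z$-slices of $S_1$. It defines a graded degeneration $S$ of $T$.

In $S$, the forms on the five cells of $S_1$ span dimension at least two. So these cells extend to a cover by at most seven cells. In a graded tensor, $d$ cells with a common row, column or label give a slice of rank at least $d$. All slices of $S$ have rank at most three. Hence a cover by seven cells has marginal entropies at least $H(\frac37,\frac27,\frac17,\frac17)>\ln(2\sqrt3)$.

\medskip
\emph{Case 2: some slice, say a $z$-slice, has rank four.} We may assume that the space $L$ of $z$-slices contains the identity matrix $I$. Let $\mathcal O$ be the closure of the conjugation orbit of $L/\spn I$ in the Grassmannian of three-dimensional subspaces of $\K^{4\times4}/\spn I$. Its points define degenerations of $T$, and those fixed by the diagonal torus define graded ones. Write $E_{ab}$ for the matrix units. There are four kinds of fixed point.
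\begin{enumerate}
\item[(i)] It contains a nonscalar diagonal matrix. Then there is a cover by at most six cells.
\item[(ii)] It is spanned by three off-diagonal matrix units, and some index $a$ occurs both as a row and as a column. Omitting the cell $aa$ gives a cover by six cells.
\item[(iii)] Up to renumbering, it is $\spn{E_{13},E_{14},E_{24}}$. Put mass $0.1055$ on the cells $11,44$, mass $0.143$ on $22,33$, mass $0.178$ on $13,24$ and mass $0.147$ on $14$. All marginal entropies exceed $1.2429$, while $\ln(2\sqrt3)<1.2425$.
\item[(iv)] It is spanned by the off-diagonal units of one row or one column. This is a permutation of $\tN_4$.
\end{enumerate}
The projective variety $\mathcal O$ has a fixed point, and we may assume that all its fixed points are of kind (iv). Up to transposition, it contains $L_*=\spn{E_{12},E_{13},E_{14}}$. The orbit of $L_*$ is a $\mathbb P^3$ and does not contain $L/\spn I$, so $\dim\mathcal O\ge4$.

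Consider the standard affine chart with origin $L_*$. Its coordinates are the coefficients of $E_{ab}$ (with $a\ne1$) added to $E_{1j}$. They have torus weights $e_a-e_b-e_1+e_j$, each with negative first entry. Impose three equations, stating that $E_{23},E_{34},E_{42}$ are not added to $E_{13},E_{14},E_{12}$, respectively. As $\mathcal O$ is irreducible of dimension at least four, it has a point $L'\ne L_*$ in the chart that satisfies them. The weights of $L'$ generate a pointed cone. After a torus degeneration we may assume that they lie on one ray, and still $L'\ne L_*$.

The orbit closure of $L'$ under the torus joins $L_*$ to a second fixed point. The difference of the total weights of these two points lies on the ray. If the second point is row $2$, the ray is spanned by $e_2-e_1$. Only $E_{23}$ can then be added to $E_{13}$, which we have forbidden. So $E_{13}$ belongs to the second point, a contradiction. Rows $3$ and $4$ are excluded in the same way. Column $1$ would require the ray of $(-3,1,1,1)$, which contains no weight of the chart. Up to renumbering, the second point is therefore column $4$. The ray is spanned by $(-1,1,1,-1)$, and
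\[
L'=\spn{E_{14},\ E_{12}+sE_{34},\ E_{13}+tE_{24}}\qquad(s,t\ne0).
\]
This tensor is graded, and the six cells $11,33,44,12,14,24$ form a cover.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:new}]
If all flattening ranks are at least four, Lemma~\ref{lem:four} gives (e) or (f). Otherwise some direction has dimension three. If such a direction has a slice of rank one, Lemmas~\ref{lem:W}--\ref{lem:R} and the discussion before them give (a), (b) or (d). If none has, Lemmas~\ref{lem:333} and~\ref{lem:large} give (c) or (d).

Now let $\K=\mathbb C$. By \cite[Section 5]{CVZ}, $\ln\aSR(T)$ is the maximum, over the unit vectors in the orbit closure of $T$, of the smallest von Neumann entropy of the three marginals. In case (c) the determinantal cubic has nonzero discriminant, so $T$ is semistable. By the Kempf--Ness theorem \cite{KN}, its orbit closure contains a tensor with uniform marginals, and $\aSR(T)=3$.

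In case (b), symmetry and concavity allow us to assume that an optimal distribution gives $012$ and $021$ the same mass $a$. Then
\[
\ln\mu(\tW_{11})\le\max_a\ \min\Bigl\{H\bigl(2a,\tfrac12-a,\tfrac12-a\bigr),\ H\bigl(a,\tfrac{1-a}2,\tfrac{1-a}2\bigr)\Bigr\}.
\]
The first entropy decreases for $a\ge\frac16$ and is the smaller one at $a=\frac14$. So the maximum is attained at some $a\le\frac14$. Putting $y=2y_0+y_1$ and $z=2z_0+z_1$ and changing $x_1,x_2$, we find
\[
\tW_{11}\simeq x_2(yz+y_1z_1)+x_1(yz_1+y_1z)+x_0(y_1z_2+y_2z_1).
\]
The exponent vectors of these six terms are independent. The orbit closure therefore contains the tensor whose squared coefficients are
\[
\tfrac14,\quad\tfrac14-a,\quad\tfrac{1-2a}4,\quad\tfrac{1-2a}4,\quad a,\quad a .
\]
No two terms share two variables, so its marginals are diagonal. Their spectra are the distributions in the bound above. Hence $\aSR(\tW_{11})=\mu(\tW_{11})$.
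\end{proof}

\section{Open problems}

\begin{enumerate}
\item Is $\aQ(\tW_{11})=\mu(\tW_{11})$, and does every nonsingular $3\times3\times3$ tensor have asymptotic subrank $3$? By Theorem~\ref{thm:new}, these are the only tensors with $\aQ<2\sqrt3$ for which asymptotic subrank and asymptotic slice rank might differ.
\item Which value follows $2\sqrt3$? Is there a list like Table~\ref{tab} for the whole interval between $3$ and $4$?
\end{enumerate}

\end{document}
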